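# Exact couplings for the pinned random walk on the two-dimensional torus, and the range of validity of the interlacement limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez proved that two killed Poisson soups of walks avoiding the origin have the same limit, on fixed finite sets, as the walk on $(\mathbb Z/N\mathbb Z)^2$ conditioned to avoid the origin. This limit is two-dimensional random interlacements. He asked for a coupling with the walk, and about other time scales. We show that the walk and his Dirichlet soup agree in total variation on every ball of radius $o(N)$, at all times up to the order of the cover time and with no change of intensity. We also find the largest windows on which the interlacement limit is valid. On a ball of radius $N^\gamma$, the total variation distance to interlacements converges to the distance between $\mathcal N(0,1)$ and $\mathcal N(0,1-\gamma)$. For the vacant set alone, the limit is the same below the cover time and is zero above it.

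## 1. Introduction

### Models

Let $X$ be discrete-time simple random walk, with laws $P_x$, transition operator $\mathsf P$ and planar potential kernel $a$. Write $H_A,\widetilde H_A,T_A$ for the entrance, return and exit times of $A$. Write $\partial A$ for its outer boundary, $G_A$ for its Green function and $\mathrm{hm}_A$ for its harmonic measure from infinity. A path $w$ has $|w|$ steps, first vertex $w^-$ and last vertex $w^+$. Put
$$B_r=\{x\in\mathbb Z^2:|x|\le r\},\qquad \ell=\tfrac2\pi\log N,\qquad h(x)=P_x(T_{B_N}<H_0).$$
We observe four models in a finite set $A\ni0$.

* **The torus walk $\mathsf T_{N,t}$** is $(X_0,\dots,X_t)$ on $(\mathbb Z/N\mathbb Z)^2$, started uniformly and conditioned to avoid $0$.
* **The Dirichlet soup $\mathsf D_{N,v}$.** Let $\zeta=T_{B_N}$ and $e_A(x)=P_x(\widetilde H_A\ge\zeta)1_A(x)$. Start independent walks $(X_k)_{k<\zeta}$ from a Poisson process of intensity $ve_A$, and delete those that visit $0$. Equivalently, take a Poisson process of intensity $v4^{-|w|}$ on the excursions $w$ from $\partial B_N$ into $B_N$ that avoid $0$.
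* **The massive soup $\mathsf M_{N,v}$** is given by the first description above, with an independent lifetime satisfying $P(\zeta>k)=(1+\mathfrak m)^{-k}$, where $\mathfrak m\asymp(N\log N)^{-2}$.
* **Random interlacements $\mathsf I_u$.** Let $\widehat P_x$ be the Doob transform of $P_x$ by $a$. Start independent $\widehat P$-walks from a Poisson process of intensity $u\,a\,\mathrm{hm}_A$.

The two killed soups are the discrete skeletons of those in [R]. Our $u$ is $\pi\alpha/2$ in [R] and $\pi\alpha$ in [CPV]. The cover time of the torus corresponds to $u=\pi$.

The *picture in $A$* is the multiset of all maximal pieces of trajectory lying in $A$. It determines the local times $(L_x)_{x\in A}$, the trace on $A$ of the vacant (unvisited) set $\mathcal V$, and the picture in every subset of $A$. Let $d_A$ denote the total variation distance between the laws of two pictures in $A$. Upper bounds on $d_A$ persist when independent exponential holding times are added.

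### Previous results

Let $A$ and $u$ be fixed, $v\sim u\ell^2$ and $t\sim vN^2$. Comets, Popov and Vachkovskaia [CPV] proved that the vacant set of $\mathsf T_{N,t}$ in $A$ converges to that of $\mathsf I_u$. The main theorems of Rodriguez [R] give this convergence for $\mathsf D_{N,v}$ and $\mathsf M_{N,v}$, and local convergence of the trajectories and local times of $\mathsf D_{N,v}$. His concluding remark asks for a coupling with the walk and for other time scales.

Abe and Biskup [AB] obtained the same local limit around typical avoided points in wired planar domains. All these results concern fixed windows. The recent limit laws for planar cover times [DRZ, LS, Zh] address a different question.

In dimension $d\ge3$ there are couplings on large boxes [TW, ČT]. They use sprinkling: the walk is placed between interlacements at two different levels. I know of no earlier total variation comparison of the four planar models on growing windows.

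### Results

Let $\varepsilon_N(A)=\sum_x e_A(x)h(x)$, with the Dirichlet $e_A$. This is the total mass of the measure $\rho_A^{0,N}$ of [R]. Standard estimates give
$$\varepsilon_N(B_r)\le \frac{C\log(r+1)}{\log N\,\log(N/r)},\qquad 1\le r\le N/16 .$$

**Theorem 1 (exact coupling).** There is an absolute constant $C$ such that for all $N\ge16$, all integers $t\ge1$ and all $A$ with $0\in A\subset B_{N/16}$,
$$d_A(\mathsf T_{N,t},\mathsf D_{N,v})\le C\sqrt{\varepsilon_N(A)}\,\Big(1+\frac{\sqrt v}{\ell}\Big),\qquad v=t/N^2 .$$
In particular, the distance tends to $0$ on $B_r$ whenever $r=o(N)$ and $t=O(N^2\log^2N)$.

The condition $r=o(N)$ is necessary for pictures. If $r\ge cN$, the walk starts in $B_{r-1}$ with probability bounded below (see §3.3), whereas no piece of the soup starts there.

Define the continuous function
$$\Psi(\gamma)=d_{TV}\big(\mathcal N(0,1),\mathcal N(0,1-\gamma)\big),\qquad 0\le\gamma\le1 .$$
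It vanishes only at $0$, and $\Psi(1)=1$. In the next two theorems $u>0$ is fixed, $v=u\ell^2$, $t=\lfloor vN^2\rfloor$, and $1\le r\le N/4$ with $\log r/\log N\to\gamma$. The symbol $\mathsf X$ stands for any of $\mathsf T_{N,t}$, $\mathsf D_{N,v}$, $\mathsf M_{N,v}$.

**Theorem 2 (sharp range of the limit).** We have $d_{B_r}(\mathsf X,\mathsf I_u)\to\Psi(\gamma)$. The same limit holds for the total variation distance between the local time fields on $B_r$. If $\gamma<1$, the distance $d_{B_r}$ between any two of the three choices of $\mathsf X$ tends to $0$.

**Theorem 3 (vacant sets).** Let $\Delta_N$ be the total variation distance between the laws of $\mathcal V\cap B_r$ under $\mathsf X$ and under $\mathsf I_u$.

1. If $u<\pi$, then $\Delta_N\to\Psi(\gamma)$.
2. If $u=\pi$, all limit points of $\Delta_N$ lie in $[\Psi(\gamma)/2,\Psi(\gamma)]$.
3. If $u>\pi$ and $\gamma<1$, then $\Delta_N\to0$.

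So for $u\le\pi$, the vacant set limits of [R] and [CPV] hold in total variation on $B_r$ if and only if $r=N^{o(1)}$. On larger balls of radius $o(N)$, the Dirichlet soup still describes the walk although its limit does not. I do not determine the exact limit in case 2, or treat $\gamma=1$ in case 3.

We use standard random walk estimates from [LL]: asymptotics of $a$ and of Green functions, Harnack and gradient estimates, and heat kernel bounds. We also use the last-exit decomposition and the sweeping identity
$$e_A(x)=\sum_z e_{A'}(z)P_z(H_A<\zeta,\ X_{H_A}=x),\qquad A\subset A'.$$
Other quoted results are stated where they are used. Constants $c,C$ may change from line to line.

## 2. Poisson approximation

In Theorem 1 the number of excursions is too large to couple them one at a time. The bounds in this section do not depend on that number.

**Lemma 4.** Let $(Z_i)$ be a stationary Markov chain on a countable set, with invariant law $\mu$ and kernel $(1+f(z,z'))\mu(z')$, where $|f|\le\delta$. For every $k$, the multiset $\{Z_1,\dots,Z_k\}$ is within total variation distance $30\delta$ of a multiset of $k$ independent samples from $\mu$.

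The idea of forgetting the order to obtain a bound uniform in $k$ is due to de Bernardini, Gallesco and Popov [BGP]. Their bound has an extra factor depending on the metric entropy of the state space and the regularity of $f$. We remove it by a second moment computation in the style of counts of Hamilton cycles in random graphs [J].

*Proof.* Assume $\delta\le1/30$. Permute the sequence uniformly at random, and let $\mathcal L$ be the density of the result with respect to $\mu^{\otimes k}$. With $Y_i$ independent of law $\mu$, and $\sigma$ a uniform permutation,
$$\int\mathcal L^2\,d\mu^{\otimes k}=\sum_{E,E'}\mathbb E\Big[\prod_{(i,i+1)\in E}f(Y_i,Y_{i+1})\prod_{(i,i+1)\in E'}f(Y_{\sigma(i)},Y_{\sigma(i+1)})\Big].$$
Here $E,E'$ range over sets of edges of the path $1,\dots,k$. Let them have $m,m'$ edges, $j,j'$ components and vertex sets $V,V'$.

The function $f$ has $\mu$-mean zero in each variable. Given $\sigma$, a term therefore vanishes if some $Y_i$ occurs in exactly one factor. So a nonzero term requires two events:

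* the $2j$ endpoints of the components of $E$ lie in $\sigma(V')$;
* the $2j'$ endpoints of the components of $E'$ lie in $\sigma^{-1}(V)$.

In particular, the terms with exactly one of $E,E'$ empty vanish. The two events have probabilities at most $(2m'/k)^{2j}$ and $(2m/k)^{2j'}$. Their intersection has probability at most the geometric mean of these bounds.

There are at most $2^mk^j/j!$ sets $E$ with given $m,j$, as one sees by choosing the left endpoints and the lengths of the components. Hence
$$\int\mathcal L^2\,d\mu^{\otimes k}-1\le\sum_{m,m'\ge1}(2\delta)^{m+m'}\sum_{j,j'}\frac{(2m')^j(2m)^{j'}}{j!\,j'!}\le\Big(\sum_{m\ge1}(2e^2\delta)^m\Big)^2\le(30\delta)^2 .$$
The Cauchy–Schwarz inequality finishes the proof. ∎

Write $\mathrm{po}_s(k)=e^{-s}s^k/k!$.

**Lemma 5.** Let $0\le p\le\delta\le\frac12$, $q=1-p$ and $s>0$. Let $I,J$ be nonnegative integer random variables with $\mathbb E(J-qs)^2\le C_0s$ and $\mathbb E(I-ps)^2\le C_0\delta s$. Then
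$$\mathbb E\Big(1-\frac{\mathrm{po}_{qs}(J)}{\mathrm{po}_s(I+J)}\Big)_+\le C\,C_0\,(\sqrt\delta+1/s).$$

*Proof.* Put $\bar J=J-qs$ and $\bar I=I-ps$. The event $|\bar J|>qs/2$ has probability at most $16C_0/s$. Work on its complement.

The function $\chi(x)=x\log(x/s)-x+s$ is convex and nonnegative. Since $\log\frac{(I+J)!}{J!}\ge\int_J^{I+J}\log x\,dx$, the logarithm of the ratio is at least
$$\chi(I+J)-q\chi(J/q)\ \ge\ \chi(I+J)-\chi(J/q)\ \ge\ \log\Big(1+\frac{\bar J}{qs}\Big)\Big(\bar I-\frac pq\bar J\Big).$$
The last expression has absolute value at most $4s^{-1}|\bar J|(|\bar I|+2p|\bar J|)$, whose mean is at most $CC_0\sqrt\delta$. Now use $(1-x)_+\le(\log x)_-$. ∎

**Proposition 6 (dissolving clusters).** Let $\mu$ be a probability on a countable set, and let $0\le K(z,z')\le\delta\mu(z')$ with $\delta\le\frac12$. Run a Poisson number, of arbitrary mean, of independent killed Markov chains with initial law $\mu$ and kernel $K$. The multiset of all their states is within distance $C\sqrt\delta$ of the Poisson process with the same mean measure.

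*Proof.* Write the length of the $l$-th chain as $1+b_l$, so that $\mathbb P(b_l\ge j)\le\delta^j$. Let $1/q$ be the mean length; then $p=1-q\le\delta$. Write the mean number of chains as $qs$.

If $s\le\delta^{-1/2}$, both processes are obtained from a Poisson process of intensity $qs\mu$ by adding on average $ps\le\sqrt\delta$ points. So assume $s>\delta^{-1/2}$.

Concatenate infinitely many chains into a sequence $Z_1,Z_2,\dots$. Let $J_k$ be the number of chains completed by step $k$, and put $I_k=k-J_k$. The variables $qb_l-p$ are centred, with variance at most $C\delta$. The index $l_*\le k$ of the chain running at step $k$ is a stopping time, and
$$\Big|I_k-pk-\sum_{l\le l_*}(qb_l-p)\Big|^2\le b_{l_*}^2\le\sum_{l\le k}b_l^2 .$$
Wald's identity gives $\mathbb E(I_k-pk)^2\le C\delta k$. So if $\mathsf k$ is an independent Poisson$(s)$ variable, Lemma 5 applies to $(I_{\mathsf k},J_{\mathsf k})$.

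The law of the concatenation of a Poisson$(qs)$ number of chains is the law of $(Z_1,\dots,Z_{\mathsf k})$ under the weight
$$1\{\mathsf k=0\text{ or a chain ends at step }\mathsf k\}\ \frac{\mathrm{po}_{qs}(J_{\mathsf k})}{\mathrm{po}_s(\mathsf k)} .$$
The indicator vanishes with probability at most $\delta$. Removing the weight therefore changes the law by at most $C\sqrt\delta$.

Finally, $(Z_i)$ is a Markov chain whose kernel has density in $[1-\delta,1+\delta]$ with respect to $\mu$. The same bounds hold for its invariant law $\bar\mu$, which is $q$ times the mean occupation measure of one killed chain. Replace the initial law by $\bar\mu$, at cost $\delta$, and apply Lemma 4 given $\mathsf k$, with $4\delta$ in place of $\delta$. This yields the Poisson process of intensity $s\bar\mu$, as required. ∎

**Proposition 7 (fixed time).** Let $(\tau_l,\xi_l)$ be i.i.d., with $\tau_l>0$, $\mathbb E\tau_1=1$ and $\mathbb E\tau_1^2\le C_0$. The marks $\xi_l$ lie in a countable set containing an element $\emptyset$. Let $p=\mathbb P(\xi_1\ne\emptyset)>0$.

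For $s\ge0$, let $l(s)$ be the first index with $\tau_1+\dots+\tau_l>s$. If $\xi_{l(s)}=\emptyset$, let $\Xi$ be the list of nonempty marks before $l(s)$. Otherwise let $\Xi$ be a failure symbol. Then $\Xi$ is within distance $C(C_0)\sqrt p$ of a list of Poisson$(ps)$ many independent marks with law $\mathbb P(\xi_1\in\cdot\mid\xi_1\ne\emptyset)$.

*Proof.* We may assume that $p$ is small. Put $q=1-p$. By Lorden's bound, $\mathbb El(s)\le C(s+1)$. So if $s\le p^{-1/2}$, Wald's identity shows that both lists are empty except with probability $C\sqrt p$. Assume $s>p^{-1/2}$.

Construct the sequence by interleaving, with independent Bernoulli$(p)$ choices, an i.i.d. sequence of nonempty pairs and an i.i.d. sequence of empty pairs. Let $S_i$ and $S'_j$ be the respective partial sums of their durations. Put $j(i)=\max\{j:S'_j\le(s-S_i)_+\}$.

Suppose that $S_i\le s$, that exactly $i$ of the first $i+j(i)$ choices are nonempty, and that the next choice is empty. Then $\Xi$ consists of the first $i$ nonempty marks. Given the two sequences, this event has probability
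$$1\{S_i\le s\}\binom{i+j(i)}{i}p^iq^{j(i)+1}=\mathrm{po}_{ps}(i)\,W_i,\qquad W_i=q\,1\{S_i\le s\}\frac{\mathrm{po}_{qs}(j(i))}{\mathrm{po}_s(i+j(i))}.$$
The distance to be bounded is thus at most $\mathbb E(1-W_I)_+$, where $I$ is an independent Poisson$(ps)$ variable.

Since $\mathbb E[\tau_1;\xi_1\neq\emptyset]\le\sqrt{C_0p}$, the mean duration $m_0$ of an empty pair lies in $[\frac12,2]$. The variable $s-S_I$ has mean $qsm_0$ and variance at most $C_0s$. In particular $\mathbb P(S_I>s)\le C/s$.

The renewal count of $S'$ at time $y\ge0$ has mean square deviation at most $C(y+1)$ from $y/m_0$. This follows from Wald's identities, after bounding the squared overshoot by the sum of the squares of the increments used. Hence $\mathbb E(j(I)-qs)^2\le Cs$. Lemma 5 with $\delta=p$ finishes the proof. ∎

## 3. Proof of Theorem 1

Write $\varepsilon=\varepsilon_N(A)$. We may assume that $A\ne\{0\}$ and that $\varepsilon$ is smaller than a suitable absolute constant. For $x\in A\setminus\{0\}$, counting the trajectories of the soup that hit $x$ gives
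$$\varepsilon\ge \frac{h(x)^2}{G_{B_N\setminus\{0\}}(x,x)}\ge\frac{(c\,a(x)/\ell)^2}{2a(x)}\ge\frac c{\ell^2}.\tag{1}$$
In particular, $N$ is large.

### 3.1 Blocks

Let $D=B_{N/4}$ and $U=B_{N/8}$. Let $\mathcal E$ be the set of excursions from $\partial D$ into $D$ that hit $A$ and avoid $0$, with weights $\mathsf n(e)=4^{-|e|}$. The *block* of $e\in\mathcal E$ is its part from the first visit to $A$ to the end. The multiset of blocks determines the picture in $A$.

**Lemma 8.** For some $c_1>0$, we have $\sum_{e\in\mathcal E}\mathsf n(e)\exp(c_1|e|/N^2)\le C\,\mathsf n(\mathcal E)$.

*Proof.* Let $\mathbf e_1,\mathbf e_2$ be the unit vectors. The reflection principle gives $a(x+\mathbf e_i)\ge a(x-\mathbf e_i)$ when $x_i\ge0$. Therefore
$$\widehat E_x|X_1|^2-|x|^2=1+\sum_{i=1,2}\frac{x_i\,(a(x+\mathbf e_i)-a(x-\mathbf e_i))}{2a(x)}\ge1 .$$
So $\widehat E_xT_D\le N^2$ for all $x\ne0$, and the Markov property gives $\widehat E_x\exp(2c_1T_D/N^2)\le C$.

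Under the normalised measure $\mathsf n$, given its starting point $x$, the block is a walk conditioned on $T_D<H_0$. Since $a$ varies by a factor at most $2$ on $\partial D$, this law has density at most $2$ with respect to $\widehat P_x$. So the length of the block satisfies the same exponential bound.

By time reversal, the time of the last visit of $e$ to $A$ has the same law as the length of the block. The sum of these two quantities is at least $|e|$. Apply the Cauchy–Schwarz inequality. ∎

For $F:\mathcal E\to(0,\infty)$, let $\Pi_F$ be the multiset of blocks of a Poisson process with intensity $vF\mathsf n$. Call $F$ *admissible* if
$$|F(e)-1|\le \frac C\ell\exp\Big(\frac{c_1|e|}{2N^2}\Big).$$
For admissible $F$, the Hellinger bound for Poisson processes and Lemma 8 give
$$d_{TV}(\Pi_F,\Pi_1)^2\le v\sum_e\mathsf n(e)\big(\sqrt{F(e)}-1\big)^2\le Cv\,\mathsf n(\mathcal E)/\ell^2.\tag{2}$$
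It remains to show that $\mathsf n(\mathcal E)\le C\varepsilon$, and that each of the two pictures is within $C\sqrt\varepsilon$ of the picture of some admissible $\Pi_F$.

### 3.2 The soup

Let $k_x(z)=P_z(H_A<T_{B_N},X_{H_A}=x)$. By Harnack's inequality, the values of $k_x$ on the inner boundary of $U$ are comparable. We have $e_A(x)=\sum_ze_U(z)k_x(z)$, and $e_U$ has mass at least $c$. Hence $k_x(y)\le Ce_A(x)$ for $y\in\partial D$.

A Poisson$(v\varepsilon)$ number of trajectories hit $A$. The successive blocks of each form a killed Markov chain, with initial law and kernel
$$\mu(w)=\varepsilon^{-1}e_A(w^-)\,4^{-|w|}\,h(w^+),\qquad K(\tilde w,w)=\frac{k_{w^-}(\tilde w^+)\,4^{-|w|}\,h(w^+)}{h(\tilde w^+)} .$$
Since $h=1-O(1/\ell)$ on $\partial D$, we get $K\le C\varepsilon\mu$.

The mean number of occurrences of $e\in\mathcal E$ in the soup is $vF(e)\mathsf n(e)$, with $F(e)=h(e^-)h(e^+)$. This $F$ is admissible, and Proposition 6 shows that the multiset of blocks is within $C\sqrt\varepsilon$ of $\Pi_F$.

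The mean number of blocks is at least $v\,\mathsf n(\mathcal E)/2$ and at most $v\varepsilon/(1-C\varepsilon)$. Thus
$$\mathsf n(\mathcal E)\le C\varepsilon.\tag{3}$$

### 3.3 Removing the conditioning on the torus

Let $1-\lambda$ be the Perron eigenvalue of the torus walk killed at $0$. Let $\phi$ be its positive eigenfunction, extended by $\phi(0)=0$ and normalised to have average $1$. The test function $\log(1+|x|)$ gives $\lambda\le C/(N^2\ell)$.

Since $(I-\mathsf P)\phi$ sums to zero, it equals $\lambda\phi-\lambda N^21_{\{0\}}$. Let $\Gamma$ be the inverse of $I-\mathsf P$ on functions of mean zero, extended by zero on constants. Then
$$\phi=1+\lambda\Gamma\phi-\lambda N^2\,\Gamma(\cdot,0).$$
Heat kernel bounds give $|\Gamma(x,y)|\le C\log\frac{2N}{1+|x-y|}$, so $\|\lambda\Gamma\phi\|_\infty\le C\|\phi\|_\infty/\ell$. It follows first that $\|\phi\|_\infty\le C$, and then that
$$|\phi(x)-1|\le\frac C\ell\log\frac{2N}{1+|x|}.\tag{4}$$
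In particular $N^{-2}\sum_x(\phi(x)-1)^2\le C/\ell^2$, and $\mathcal Z:=N^{-2}\sum_x\phi(x)^2=1+O(\ell^{-2})$.

Let $Q$ denote the chain with conductances $\phi(x)\phi(y)$. In stationarity it gives a path $w$ avoiding $0$ the probability
$$N^{-2}4^{-|w|}F(w),\qquad F(w)=\mathcal Z^{-1}\phi(w^-)\phi(w^+)(1-\lambda)^{-|w|}.\tag{5}$$
By (4) and the bound on $\lambda$, the restriction of this $F$ to $\mathcal E$ is admissible.

The density of $\mathsf T_{N,t}$ with respect to the stationary $Q$-chain is proportional to $1/(\phi(X_0)\phi(X_t))$. In stationarity,
$$\mathbb E\big(1/\phi(X_0)-1\big)^2=\mathcal Z^{-1}N^{-2}\sum_{x\neq0}(1-\phi(x))^2\le C/\ell^2 .$$
By Cauchy–Schwarz, the two laws are within $C/\ell$ for every $t$. In particular, the starting point of $\mathsf T_{N,t}$ is within $C/\ell$ of uniform. By (1), we may replace $\mathsf T_{N,t}$ by the stationary $Q$-chain.

### 3.4 Regeneration

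We use splitting in the manner of Athreya–Ney and Nummelin. A *round* starts when the chain enters $U$ and ends when it next leaves $D$. Each round contains at most one block, and that block ends with the round.

Let $O$ be the set of sites of $B_{0.3N}\setminus B_{0.2N}$ with even coordinate sum. For $y\in\partial D$, let $T(y)\in\{N^2,N^2+1\}$ have the parity of $y_1+y_2$. The heat kernel lower bound in the annulus $B_{0.4N}\setminus U$, together with (4), gives $c_0>0$ such that
$$\theta(y,z):=Q_y\big(X_{T(y)}=z,\ H_U>T(y)\big)\ge c_0/|O|,\qquad z\in O .$$

When a round ends at $y$, perform the following trial. If the next $T(y)$ steps avoid $U$ and end at $z\in O$, declare a regeneration at the end of these steps with probability $c_0/(|O|\,\theta(y,z))$.

Given the past up to the end of the round, the trial succeeds with probability $c_0$. On success, the chain restarts from an independent uniform point of $O$. The outcome of a trial is known by the time the next round starts.

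Let $\sigma$ be the first regeneration time. For the $l$-th cycle between regenerations, record its duration $\tau_l$ and its list of blocks $\xi_l$. A successful trial contains no visit to $A$, and its duration is determined before it starts. So the records $(\tau_l,\xi_l)$ are i.i.d. and independent of $\sigma$. Put $\bar\tau=\mathbb E\tau_1$ and $p=\mathbb P(\xi_1\ne\emptyset)$.

**(a) Durations.** Clearly $\tau_1\ge N^2$. For simple random walk on the torus, $H_U/N^2$ and $T_D/N^2$ have uniform exponential tails. For starting points outside $B_{N/16}$, the $Q$-probability of a path $w$ is at most $C\exp(C|w|/(N^2\ell))$ times its simple random walk probability. The same comparison holds for the two stationary chains.

So the time from the end of one round to the end of the next has conditional second moment at most $CN^4$. The same is true of the time to the end of the first round, starting from $O$ or from stationarity. Each trial succeeds with probability $c_0$, so Minkowski's inequality gives
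$$\bar\tau\asymp N^2,\qquad \mathbb E\tau_1^2\le CN^4,\qquad \mathbb E\sigma\le CN^2 .$$

**(b) Mean measure.** By the ergodic theorem, the law of large numbers and (5), the mean measure of the blocks of one cycle is the image of $\bar\tau N^{-2}F\mathsf n$ under the block map. Lemma 8 and (3) then give $p\le C\varepsilon$.

**(c) Blocks within a cycle.** Let $f_w(z)$ be the $Q_z$-probability of hitting $A$ before leaving $D$ and producing the block $w$. This function is $Q$-harmonic in $D\setminus A$. By (4), the conductances are uniformly elliptic outside $B_{N/16}$.

The elliptic Harnack inequality for uniformly elliptic conductances [De] shows that the values of $f_w$ on the inner boundary of $U$ are comparable, uniformly in $w$. Let $f(w)$ be one of these values.

Given $\xi_1\neq\emptyset$, the blocks of the cycle form a killed Markov chain. Call its initial law $\mu$ and its kernel $K$. Considering only the first round gives $p\mu(w)\ge cf(w)$. Summing over the rounds that follow a block gives
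$$K(\tilde w,w)\le\sum_{j\ge1}(1-c_0)^j\,Cf(w)\le Cp\,\mu(w).$$

**(d) The initial segment.** By (5), the probability that time $0$ lies in the interior of an excursion belonging to $\mathcal E$ is at most $N^{-2}\sum_e|e|F(e)\mathsf n(e)\le C\varepsilon$. Any other visit to $A$ before $\sigma$ occurs in a round that starts on the inner boundary of $U$. As in (c), this has probability at most $Cp$. So $\mathbb P(H_A\le\sigma)\le C\varepsilon$.

### 3.5 Conclusion

Given $\sigma$, apply Proposition 7 to $(\tau_l/\bar\tau,\xi_l)$ with $s=(t-\sigma)_+/\bar\tau$. By (d), up to an error $C\sqrt\varepsilon$, the picture at time $t$ is that of a Poisson$(ps)$ number of independent nonempty cycles. Replacing $s$ by $t/\bar\tau$ costs at most $p\,\mathbb E\sigma/\bar\tau\le C\varepsilon$.

By (c) and Proposition 6, the blocks of these cycles are within $C\sqrt\varepsilon$ of a Poisson process. By (b), this process is $\Pi_F$. Together with §3.2, (2) and (3), this proves Theorem 1. ∎

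## 4. The upper bound in Theorem 2

All distances in Theorems 2 and 3 increase with $r$, and $\Psi$ is continuous. So it suffices to treat $0<\gamma<1$. By Theorem 1 we may replace the torus walk by the Dirichlet soup; the rounding of $t$ costs $O(N^{-2})$.

Fix $\beta\in(\gamma,1)$, and put $R=N^\beta$ and $A=B_r$. Constants may now depend on $u,\gamma,\beta$. Write $\approx$ for equality up to $O(N^{-c})$, in total variation in the case of measures. Let $a_r=\frac2\pi\log r+k_0$, where $k_0$ is chosen so that $a(x)=a_{|x|}+O(|x|^{-2})$.

In this section a block runs from an entrance into $A$ to the next exit from $B_R$. Let $\mu_0$ be the law of a simple random walk block started from $\mathrm{hm}_A$. By optional stopping, it avoids $0$ with probability $\approx b:=a_r/a_R$. Let $\mu$ be $\mu_0$ conditioned to avoid $0$. The standard estimate for entrance laws [LL, §6.6] gives
$$P_y(X_{H_A}\in\cdot)\approx\mathrm{hm}_A\qquad(|y|\ge R).\tag{6}$$

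**The killed soups.** Let $g(x)$ be the mean number of visits to $0$ before time $\zeta$, starting from $x$. Then $g(x)=E_xa(X_\zeta)-a(x)$. We claim that
$$g(x)\approx g_0-a(x)\quad(|x|\le2R),\qquad g_0:=g(0)=\ell+O(\log\ell).\tag{7}$$
In the Dirichlet case, $a(X_\zeta)=a_N+O(1/N)$.

In the massive case, $|X_\zeta-X_0|\ge N^{(1+\beta)/2}$ except with probability $O(N^{-c})$. Also $|a(x+z)-a(z)|\le C\ell$ for all $z$. Hence $E_xa(X_\zeta)\approx E_0a(X_\zeta)$. Finally $E_0a(X_\zeta)=\frac1\pi\log(1/\mathfrak m)+O(1)$. This proves (7).

For $R\le|y|\le2R$, apply (6) at $y$ and at $X_\zeta$, and subtract. This gives
$$P_y(H_A<\zeta,\ X_{H_A}\in\cdot)\approx P_y(H_A<\zeta)\,\mathrm{hm}_A .\tag{8}$$
Since $g(y)=E_y[g(X_{H_A});H_A<\zeta]$, for $y\in\partial B_R$ we have
$$P_y(H_A<\zeta)\approx\varrho:=\frac{g_0-a_R}{g_0-a_r}.$$

The last-exit identity $\sum_xe_{A'}(x)g(x)=1$ holds for $A'=A$ and for $A'=B_{2R}$. So $e_{B_{2R}}$ has mass at most $1$. Its mass on $B_R$ is $0$ in the Dirichlet case and $O(\mathfrak mR^2)$ in the massive case. Sweeping, (8) and the last-exit identity therefore give $e_A\approx\mathrm{hm}_A/(g_0-a_r)$. The probability that a massive walk dies during a given block is $O(\mathfrak mR^2)$.

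Thus, before deletion, first blocks have intensity $\approx v\mu_0/(g_0-a_r)$, and the kernel from one block to the next is $\approx\varrho\mu_0$. The process with exactly these parameters has $O(\ell)$ blocks on average. So it can be coupled with the true process block by block, with error $o(1)$.

After deleting the trajectories that hit $0$, the number of trajectories with exactly $k$ blocks is Poisson with mean
$$\frac{v\,b^k\varrho^{k-1}(1-\varrho)}{g_0-a_r}=\bar m(1-\kappa)^2\kappa^{k-1},\qquad \kappa=b\varrho,\quad \bar m=\frac v{g_0^2}\,\frac{a_ra_R}{a_R-a_r}.\tag{9}$$
These numbers are independent, and given them all blocks are independent with law $\mu$.

**Interlacements.** For paths avoiding $0$ we have $\widehat P_x(w)=P_x(w)a(w^+)/a(x)$. With (6), this shows that first blocks have intensity $\approx ua_r\mu$, and that the kernel is $\approx b\mu$. So the same description holds, with means $\bar m(1-\kappa)^2\kappa^{k-1}$, where now
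$$\kappa=b,\qquad \bar m=m_*:=u\,\frac{a_ra_R}{a_R-a_r}.$$

**Comparison.** Up to an error $o(1)$, each picture is therefore generated by $M$ independent $\mu$-blocks. Here $M$ is an independent compound Poisson variable with mean $\bar m$ and variance $\bar m(1+\kappa)/(1-\kappa)$.

In all three cases $\bar m=m_*+O(\log\ell)$ and $m_*\asymp\ell$. Moreover
$$\frac{1+\kappa}{1-\kappa}\to\frac{\beta+\gamma-2\beta\gamma}{\beta-\gamma}\ \text{ for the killed soups},\qquad \frac{1+\kappa}{1-\kappa}\to\frac{\beta+\gamma}{\beta-\gamma}\ \text{ for }\mathsf I_u .$$

The third cumulant of $M$ is $O(\ell)$, so $(M-m_*)/\sqrt{m_*}$ is asymptotically centred normal with these variances. The term $k=1$ in (9) gives $|\mathbb Ee^{isM}|\le e^{-c\ell s^2}$ for $|s|\le\pi$. Fourier inversion and dominated convergence then give the local limit theorem.

By Scheffé's lemma, the distance between the laws of $M$ for the two killed soups tends to $0$. The distance between either of them and the law of $M$ for $\mathsf I_u$ tends to $\Psi(2\beta\gamma/(\beta+\gamma))$. Letting $\beta\downarrow\gamma$ gives
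$$d_{B_r}(\mathsf D_{N,v},\mathsf M_{N,v})\to0,\qquad\limsup_N d_{B_r}(\mathsf X,\mathsf I_u)\le\Psi(\gamma).$$
This proves the last assertion of Theorem 2, and the upper bounds in Theorem 2 and in parts 1 and 2 of Theorem 3.

**Proof of Theorem 3, part 3.** Choose $u'\in(\pi,u)$. With probability tending to $1$, the variable $M$ for $\mathsf D_{N,v}$ exceeds the one for $\mathsf I_{u'}$. Using the same blocks for both, the vacant set of the soup in $B_r$ is contained in the vacant set $\mathcal V^{u'}$ of $\mathsf I_{u'}$ with probability $1-o(1)$. So for every fixed $k$,
$$\Delta_N\le d_{B_k}(\mathsf D_{N,v},\mathsf I_u)+2\,\mathbb P(\mathcal V^{u'}\not\subset B_k)+o(1).$$
The first term tends to $0$. By [CPV, Theorem 2.5], $\mathcal V^{u'}$ is almost surely finite when $u'>\pi$. Let $k\to\infty$. ∎

## 5. Lower bounds

It remains to compare $\mathsf D_{N,v}$ with $\mathsf I_u$. We treat the two together, using the following notation.

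| Model | $\psi$ | $G$ | $\varsigma^2$ |
|---|---|---|---|
| $\mathsf D_{N,v}$ | $\sqrt v\,h$ | $G_{B_N\setminus\{0\}}$ | $1-\gamma$ |
| $\mathsf I_u$ | $\sqrt u\,a$ | $G_{\mathbb Z^2\setminus\{0\}}$ | $1$ |

In both models, the trajectories after their entrance into $B_r$ are independent $\psi$-transformed walks, and $\mathbb EL_x=\psi(x)^2$. Also $\psi=\sqrt u\,a+O(1)$ on $B_r$. Below, $\mathcal N$ is a standard normal variable.

### 5.1 Local times

Let $B=B_{r-1}$, $\nu(y)=P_0(X_{T_B}=y)$ and $S=\sum_y\nu(y)L_y$. We claim that
$$\widetilde S:=\frac{S-ua_r^2}{a_r\sqrt{2ua_r}}\ \Longrightarrow\ \varsigma\mathcal N,\tag{10}$$
both in discrete time and with exponential holding times.

For $x\in\partial B$, the function $G(x,\cdot)$ vanishes at $0$ and is harmonic in $B\setminus\{0\}$. Its average over the neighbours of $0$ is $1-h(x)$ in the Dirichlet case and $1$ for interlacements. Dynkin's formula gives
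$$\sum_y\nu(y)G(x,y)=(\varsigma^2+o(1))\,G_B(0,0)=(\varsigma^2+o(1))\,a_r .$$

With exponential holding times, the Campbell and Kac formulas show that the $k$-th cumulant of $S$ is
$$k!\sum_{y_1,\dots,y_k}\psi(y_1)\psi(y_k)\prod_{i\le k}\nu(y_i)\prod_{i<k}G(y_i,y_{i+1}).$$
So $S$ has mean $ua_r^2+O(\ell)$, variance $(2u\varsigma^2+o(1))a_r^3$ and third cumulant $O(\ell^4)$.

In discrete time the mean is the same. The variance is smaller by $\sum_y\nu(y)^2\psi(y)^2=O(\ell^2)$, and the third cumulant is no larger, by Jensen's inequality. Since $S$ is compound Poisson with nonnegative jumps, Lyapunov's criterion gives (10).

Total variation is lower semicontinuous under weak convergence. So (10) gives the lower bound $\Psi(\gamma)$ for local times, and Theorem 2 is proved. ∎

### 5.2 The size of the vacant set

Let $n=\lfloor r/\ell\rfloor$ and $\Lambda=(n,0)+\{2,\dots,n-2\}^2$. Define
$$Y=\frac{\log|\mathcal V\cap\Lambda|-2\log r+ua_r}{\sqrt{2ua_r}}\in[-\infty,\infty).$$

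**Proposition 9.** We have $\mathbb P(Y>y)\to\mathbb P(\varsigma\mathcal N>y)$ for all $y\in\mathbb R$ if $u<\pi$, and for all $y>0$ if $u=\pi$.

This completes the proof of Theorem 3. Indeed, let $\pm y_\gamma$ be the points where the densities of $\mathcal N(0,1)$ and $\mathcal N(0,1-\gamma)$ cross. The event $\{|Y|>y_\gamma\}$ gives the lower bound $\Psi(\gamma)$ when $u<\pi$. The event $\{Y>y_\gamma\}$ gives the lower bound $\Psi(\gamma)/2$ when $u=\pi$.

*Proof of the upper bound in Proposition 9.* We use an exponential tilt, as in [LiS]. Add exponential holding times, which does not change $\mathcal V$. Fix $x\in\Lambda$, let $B^\circ=B\setminus\{0\}$, and put
$$f=\psi-\psi(x)\frac{G_{B^\circ}(\cdot,x)}{G_{B^\circ}(x,x)},\qquad \omega(y)=\frac{\psi(x)\,P_x(X_{T_{B^\circ}}=y)}{\psi(y)\,G_{B^\circ}(x,x)}\quad(y\in\partial B),$$
with $\omega=0$ elsewhere.

By the maximum principle $f\ge0$, and $f=\psi$ outside $B$. By reversibility, $(\mathsf P-I+\omega)f=0$ away from $0$ and $x$ (within $B_N$ in the Dirichlet case).

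Hence $(f/\psi)(X_s)\exp\int_0^s\omega(X_{s'})\,ds'$, stopped at $H_x$, is a nonnegative local martingale for the $\psi$-transformed walk. It equals $1$ at the entrance into $B_r$. By Fatou's lemma and the independence of the trajectories,
$$\mathbb E\Big[1\{x\in\mathcal V\}\exp\sum_y\omega(y)L_y\Big]\le1.\tag{11}$$

The Harnack and gradient estimates give $P_x(X_{T_B}=y)=\nu(y)(1+O(1/\ell))$. Also $P_x(H_0<T_B)=O(\log\ell/\ell)$. Therefore
$$P_x(X_{T_{B^\circ}}=y)=P_x(X_{T_B}=y)-P_x(H_0<T_B)\,\nu(y)\ge\nu(y)\,(1-C\log\ell/\ell).$$
Moreover $G_{B^\circ}(x,x)\le a_r+C$ and $\psi(x)/\psi(y)\ge1-C\log\ell/\ell$. So $\omega\ge\vartheta\nu$, with $\vartheta=a_r^{-1}(1-C\log\ell/\ell)$.

Sum (11) over $x\in\Lambda$ and apply Markov's inequality. With probability tending to $1$,
$$\log|\mathcal V\cap\Lambda|\le2\log r+\log\ell-\vartheta S\le2\log r-S/a_r+C\log\ell .$$
That is, $Y\le-\widetilde S+o(1)$. The upper bound now follows from (10).

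*Proof of the lower bound.* Let $\varphi$ be the centred Gaussian field with covariance $G$. We first show that
$$\mathcal V\cap\Lambda\ \text{ stochastically dominates }\ \{x\in\Lambda:\varphi_x>\sqrt2\,\psi(x)\}.\tag{12}$$

Zhai's theorem [Z] concerns a finite network with a root. It states that the square root of the local time field, at the moment when the root has local time $v$, is stochastically dominated by $2^{-1/2}(\eta+\sqrt{2v})_+$. Here $\eta$ is the free field vanishing at the root.

Apply this to $B_N\setminus\{0\}$ with conductances $h(x)h(y)/4$, with the complement of $B_N$ wired into the root. The excursions from the root form $\mathsf D_{N,v}$, and the free field is $\varphi/h$. By the symmetry $\varphi\mapsto-\varphi$, this gives (12) for the Dirichlet soup. For $\mathsf I_u$, keep $\Lambda$ fixed and let the radius of the Dirichlet soup tend to infinity; both sets in (12) converge in law.

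By the Markov property of the free field, $\varphi=\eta^\Lambda+\Phi$ on $\Lambda$. Here $\eta^\Lambda$ has covariance $G_\Lambda$, and $\Phi$ is independent of it. Let $\Lambda'$ be the concentric square of half the side length.

For $x\in\Lambda'$ we have $G_\Lambda(x,x)\sim\gamma\ell$. In the Dirichlet case $G(x,x)=G_{B_N}(x,x)-g(x)^2/g_0\sim(2\gamma-\gamma^2)\ell$. For interlacements $G(x,x)=2a(x)\sim2\gamma\ell$. So $\operatorname{Var}\Phi_x\sim\varsigma^2a_r$ in both cases.

For $x,y\in\Lambda'$, the formula $G_\Lambda(x,y)=E_xa(X_{T_\Lambda}-y)-a(x-y)$ gives
$$\operatorname{Var}(\Phi_x-\Phi_y)\le2a(x-y)-\operatorname{Var}(\eta^\Lambda_x-\eta^\Lambda_y)\le C|x-y|/n .$$
By Dudley's entropy bound, the oscillation of $\Phi$ on $\Lambda'$ has bounded mean. Thus
$$\min_{\Lambda'}\Phi/\sqrt{a_r}\ \Longrightarrow\ \varsigma\mathcal N.\tag{13}$$

Let $z\in\mathbb R$ if $u<\pi$, and $z>0$ if $u=\pi$. We claim that for every small $\delta>0$, with probability tending to $1$,
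$$\log\#\{x\in\Lambda':\eta^\Lambda_x\ge\sqrt{2u}\,a_r-z\sqrt{a_r}\}\ \ge\ 2\log r-ua_r+(z-\delta)\sqrt{2ua_r}.\tag{14}$$
Note that $\frac2\pi\log n=a_r+O(\log\ell)$.

For $u<\pi$ we use Biskup and Louidor [BL2, Theorems 2.1 and 2.3]. Suppose that $b_n/\log n$ converges to a point of $(0,2\sqrt{2/\pi})$. Their result implies that the number of $x\in\Lambda'$ with $\eta^\Lambda_x\ge b_n$, divided by
$$\frac{n^2}{\sqrt{\log n}}\exp\Big(-\frac{\pi b_n^2}{4\log n}\Big),$$
converges in law to an almost surely positive variable. Taking $b_n=\sqrt{2u}\,a_r-z\sqrt{a_r}$ gives (14).

For $u=\pi$ we use Biskup, Gufler and Louidor [BGL]. Let $m_n=\sqrt{2/\pi}\,(2\log n-\frac34\log\log n)$, which equals $\sqrt{2\pi}\,a_r+O(\log\ell)$. Their main theorem implies that for $0<z_1<z_2$,
$$\frac1{\log n}\sum_{x\in\Lambda'}e^{\sqrt{2\pi}(\eta^\Lambda_x-m_n)}\,1\Big\{z_1<\frac{m_n-\eta^\Lambda_x}{\sqrt{a_r}}<z_2\Big\}$$
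converges in law to a positive multiple of the critical Liouville measure of a square. This limit is almost surely positive [BL1]. Each term of the sum is at most $e^{-z_1\sqrt{2\pi a_r}}$. Take $z_1=z-\delta/2$ and $z_2=z-\delta/4$. Since $2\log r-\pi a_r=O(1)$, this gives (14).

On the event $\min_{\Lambda'}\Phi\ge(z+\delta)\sqrt{a_r}$, every point counted in (14) satisfies $\varphi_x>\sqrt2\,\psi(x)$ for large $N$. By (12), (13) and (14),
$$\liminf_N\mathbb P(Y\ge z-\delta)\ge\mathbb P(\varsigma\mathcal N>z+\delta).$$
Take $z=y+2\delta$ and let $\delta\downarrow0$. ∎
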